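\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[textwidth=6.1in,textheight=8.9in,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\HZ}{H\underline{\mathbb Z}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Map}{\operatorname{Map}}
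\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Lattice complexes and graded norms]{$RO$-Graded Green and Tambara functors of $\HZ$ beyond cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a lattice language for the $RO$-graded homotopy of $\HZ$. For every abelian $p$-group of rank $r<p$, it identifies the homotopy Mackey functors with the cohomology of explicit complexes of lattices. It gives all products when $3r<2p$. We also compute all products and norms for $C_p\times C_p$, $p$ odd. This extends Zhang's computation of the graded Tambara functor from cyclic groups to all finite groups whose Sylow subgroups are cyclic or of this form. Finally, we show that a bound on the rank is necessary: at every prime, the formula for the homotopy groups fails for some abelian group of exponent at most $p^2$.
\end{abstract}
\maketitle
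\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The spectrum $H\Z$ has a single nonzero homotopy group. For a finite group $G$, its counterpart is the genuine $G$-spectrum $H=\HZ$ of the constant Mackey functor. Its coefficients form a large family of groups
\[
\pi_U^K(H)=[S^U,H]^K,\qquad K\le G,\quad U\in RO(K).
\]
Products, restrictions, transfers and conjugations make this family a graded Green functor. The norms $N_K^L\colon\pi_U^K(H)\to\pi^L_{\Ind_K^LU}(H)$ make it a graded Tambara functor \cite{AB}.

Zhang computed all of this structure for finite cyclic groups \cite[Theorem~1.1]{Zhang}. That computation rests on the fact that the subgroups of $C_{p^n}$ form a chain. We filter representation spheres by their coordinates instead, and this works for noncyclic groups.

The answer is built from one small complex. Let $C$ be free on $u,c,a$, with differential $\partial c=a$ and a second operator $\iota c=u$. Let $V=\sum_{i\in E}\pm\chi_i$ be a sum of complex characters of an abelian group $A$. Form the tensor product $\K_e(V)$ of one copy of $C$ for each plus sign and one copy of its dual for each minus sign. For $B\le A$, let $L_B\subset\mathbb Q^E$ consist of the vectors $v$ such that $(e^{2\pi\sqrt{-1}v_i})_i=(\chi_i(b))_i$ for some $b\in B$. Put $\iota_v=\sum v_i\iota_i$ and
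\[
\K_B(V)=\{y\in\K_e(V):\iota_{v^1}\cdots\iota_{v^k}\,y\in\K_e(V)\text{ for all }k\text{ and all }v^1,\dots,v^k\in L_B\}.
\]
This complex has a weight $w$ and a degree $s$, defined in Section~\ref{sec:lattice}.

\begin{theorem}[Prime-power Green functor]\label{thm:A}
Let $A$ be an abelian $p$-group of rank $r<p$, and let $V$ have virtual complex dimension $d$.
\begin{enumerate}
\item For $B\le A$ and $n\in\Z$,
\[
\pi^B_{2d-n-V}(H)\cong\bigoplus_{2w+s=n}H^{w,s}\K_B(V).
\]
\item For $B\le B'$, restriction is induced by the inclusion $\K_{B'}(V)\subset\K_B(V)$, and transfer by multiplication with $[B':B]$. The Weyl actions are trivial.
\item If $3r<2p$ or $A=C_3\times C_3$, all products are induced by the tensor product. In the remaining cases this holds for classes whose degrees satisfy $s+s'>r-2(p-1)$.
\end{enumerate}
\end{theorem}

There is no restriction on the exponent of $A$ or on the signs in $V$. For odd $p$, the theorem covers every $RO(A)$-degree. In rank one only $s=0$ and $s=1$ occur, and these classes are the vertex and edge elements of \cite{Zhang}.

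\begin{theorem}[Green and Tambara functors]\label{thm:B}
Let $G$ be a finite group with abelian Sylow subgroups.
\begin{enumerate}
\item Suppose that each Sylow $p$-subgroup has rank less than $2p/3$ or is $C_3\times C_3$. Then the graded Green functor of $H$ is given by Theorem~\ref{thm:A}, Theorem~\ref{thm:assembly} and Proposition~\ref{prop:conj}.
\item Suppose that each Sylow subgroup is cyclic or is $C_p\times C_p$ with $p$ odd. Then all norms are given by Theorems~\ref{thm:assembly} and~\ref{thm:norm}.
\end{enumerate}
Here the Green functor of a cyclic $2$-group and the norms between cyclic $p$-groups are taken from \cite[Theorem~1.1]{Zhang}.
\end{theorem}

For example, (i) applies to $C_m\times C_n$ whenever $n$ is prime to $6$. Both parts apply to every group of odd cube-free order.

The complex $\K_A(V)$ is defined for every finite abelian group, and its cohomology is always the $E^2$-page of a spectral sequence for the homotopy groups. One would therefore like to drop the rank hypothesis from Theorem~\ref{thm:A}. This is impossible at every prime.

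\begin{theorem}[Failure in large rank]\label{thm:C}
\leavevmode
\begin{enumerate}
\item For every prime $p$, there are a finite abelian group $A$ of exponent dividing $p^2$, a sum of characters $V$ and an integer $n$ such that the two groups in Theorem~\ref{thm:A}(i), with $B=A$, are not isomorphic.
\item For $A=C_2\times C_2$, no isomorphisms as in Theorem~\ref{thm:A}(i) preserve products. Thus the range of Theorem~\ref{thm:A}(iii) is optimal at $p=2$.
\end{enumerate}
\end{theorem}

Three things are not done here. We do not find the least rank in which Theorem~\ref{thm:A}(i) fails. We do not compute the products excluded in Theorem~\ref{thm:A}(iii). We do not compute norms for noncyclic $p$-groups other than $C_p\times C_p$.

The case of $C_p$ goes back to Stong and Lewis \cite{Lewis}. Larger cyclic groups were studied by Zeng \cite{Zeng}, Ayala--Mazel-Gee--Rozenblyum \cite{AMGR}, Basu--Dey \cite{BD} and Dugger--Hazel \cite{DH} before the complete computation in \cite{Zhang}.

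For noncyclic abelian groups, most earlier work uses field coefficients or treats only the positive cone. With $\underline\F_2$-coefficients, Holler--Kriz \cite{HK} and Hausmann--Schwede \cite{HS} computed the positive cone for elementary abelian $2$-groups. All degrees for the Klein four-group are treated in \cite{HK,DV,GK}. For odd $p$, Ghosh--Kumar \cite{GK} computed the polynomial part of the ring for $C_p\times C_p$ with $\underline\F_p$-coefficients. G\'omez--Miller \cite{GM} proved finite generation results for positive cones of arbitrary finite groups. We know of no earlier integral computation in all degrees for a noncyclic group of odd prime-power order.

Several ideas come from elsewhere. When all signs in $V$ are negative, our spectral sequence is the orbit spectral sequence of an affine toric variety. It is due to Totaro, Fischli and Jordan; see \cite[Section~5]{BFMH}. Separating its weights by power maps is a standard device in toric geometry; see Weber \cite{Weber}. Our induction on characters is modeled on \cite{HS,HuS}. The counterexample adapts the use of Steenrod operations by Carlsson \cite{Carlsson} and Totaro \cite{Totaro}.

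Section~\ref{sec:found} fixes the grading. Section~\ref{sec:lattice} introduces the lattice language and bounds $s$ in terms of the rank alone. Section~\ref{sec:translation} constructs the spectral sequence and its power operations. Section~\ref{sec:green} proves Theorem~\ref{thm:A}. Sections~\ref{sec:assembly} and~\ref{sec:norms} prove Theorem~\ref{thm:B}, and Section~\ref{sec:failure} proves Theorem~\ref{thm:C}.

The rank of an abelian $p$-group is its minimal number of generators. We write $D$ for the Spanier--Whitehead dual and $Z^+$ for the one-point compactification. We use the standard identification $H^*_B(X;\underline\Z)=H^*(X/B;\Z)$ throughout.

\section{Foundations}\label{sec:found}

In this section, we describe degrees by lists of characters and compare the lists that describe the same degree.

\subsection{Signed lists}

Let $A$ be a finite abelian group. A \emph{signed list} $V$ is a finite ordered set $E=E^+\sqcup E^-$ with characters $\chi_i\colon A\to S^1$ for $i\in E$. Repeated and trivial characters are allowed. Let $S^V$ be the smash product of the $S^{\chi_i}$ for $i\in E^+$ and the $DS^{\chi_i}$ for $i\in E^-$. Put $d(V)=|E^+|-|E^-|$ and
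\[
h_B^n(V)=\pi^B_{2d(V)-n}(S^V\wedge H)=\pi^B_{2d(V)-n-V}(H).
\]
The orientation class $u_\chi$ lies in $h^0_B(\chi)$, and the Euler class $a_\chi$ lies in $h_B^2(\chi)$. Concatenation of lists gives the products $h^n_B(V)\otimes h_B^{n'}(V')\to h_B^{n+n'}(V+V')$. If $|A|$ is odd, every group $\pi_U^B(H)$ has the form $h_B^n(V)$.

\subsection{Degree translation}

\begin{lemma}\label{lem:units}
Let $K\le L$ be finite groups.
\begin{enumerate}
\item On $\pi_U^L(H)$, we have $\tr_K^L\res_K^L=[L:K]$.
\item If $\pi_U^L(H)$ contains a unit, then $\res_e^L\colon\pi_U^L(H)\to\pi_U^e(H)\cong\Z$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements hold for $U=0$. The first extends by Frobenius reciprocity, and the second by multiplication with the unit.
\end{proof}

We call $\res_e^L(x)$ the underlying degree of $x$. By (ii), an $H$-linear equivalence $S^U\wedge H\to S^{U'}\wedge H$ is determined by its underlying degree.

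Two lists with the same class in $RO(A)/\Z$ are connected by the following \emph{moves} and their inverses:
\begin{enumerate}[label=\textup{(\alph*)}]
\item reorder the entries;
\item replace $\chi_i$ by $\bar\chi_i$, using complex conjugation;
\item cancel a negative and a positive entry with the same character, using evaluation;
\item insert a positive trivial character, using multiplication by its orientation class.
\end{enumerate}
Hence any isomorphism of virtual real representations acts on the groups $h^n_B$ as a composite of moves and inverse moves, times the sign that corrects the underlying degree.

\section{Lattice language}\label{sec:lattice}

In this section, we define the lattice complexes and bound their cohomology. No topology is used.

\subsection{The lattice complex}

\begin{definition}\label{def:K}
Let $C=\Z\{u,c,a\}$, with bidegrees $(w,s)$ given by
\[
|u|=(0,0),\qquad |c|=(1,-1),\qquad |a|=(1,0).
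\]
Put $\partial c=a$ and $\iota c=u$, and let both operators vanish on $u$ and $a$. Let $C^*=\Z\{u^*,c^*,a^*\}$ be the dual, with the opposite bidegrees and the dual operators. Koszul signs refer to the parity of $s$.

For a signed list $V$, let $\K_e(V)$ be the tensor product of a copy of $C$ for each $i\in E^+$ and a copy of $C^*$ for each $i\in E^-$. It has a differential $\partial$ of bidegree $(0,1)$. Let $\iota_i$ act by $\iota$ on the $i$th factor. The \emph{lattice complex} $\K_B(V)\subset\K_e(V)$ is defined by the integrality condition in the introduction. It is a subcomplex, since $\partial$ anticommutes with each $\iota_i$.
\end{definition}

For $J\subset E$, put $J^\pm=J\cap E^\pm$ and
\[
\Lambda_J^B=\Bigl\{m\in\Z^J:\prod_{j\in J}\chi_j^{m_j}\text{ is trivial on }B\Bigr\}.
\]

\begin{lemma}[Exterior form]\label{lem:exterior}
We have
\[
\K_B(V)=\bigoplus_{J\subset E}\ \bigoplus_{k}\ \ext^k\Lambda^B_J.
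\]
The summand $(J,k)$ has $w=d(V)-|J^+|+k$ and $s=|J^-|-k$. Up to signs, the components of $\partial$ are the contractions $\ext^k\Lambda^B_{J\cup i}\to\ext^{k-1}\Lambda^B_J$ with the $i$th coordinate for $i\in E^+$, and the inclusions $\ext^k\Lambda^B_J\to\ext^k\Lambda^B_{J\cup i}$ for $i\in E^-$.
\end{lemma}
\begin{proof}
Take the basis tensors whose $i$th factor is $a$ or $a^*$ exactly when $i\notin J$. Their span is killed by $\iota_i$ for $i\notin J$. It is free of rank one over the exterior algebra on the other $\iota_i$. So it is isomorphic to $\ext^*\Z^J$, with $\iota_v$ acting by contraction. The bidegrees and the differential are read off from $C$ and $C^*$.

The lattice $\Lambda_J^B$ is dual to the projection of $L_B$ to $\mathbb Q^J$. Hence contraction with $v\in L_B$ preserves $\ext^*\Lambda_J^B$. Conversely, an element of $\ext^k\Z^J$ whose $k$-fold contractions with $L_B$ are integers lies in $\ext^k\Lambda_J^B$.
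\end{proof}

\begin{example}
Let $A=C_p^r$, with a basis of characters $\chi_1,\dots,\chi_r$. Put $\chi_0=(\chi_1\cdots\chi_r)^{-1}$ and $V=-\chi_0-\dots-\chi_r$. Then $\Lambda^A_J=p\Z^J$ for $J\ne E$, and $\Lambda^A_E=p\Z^E+\Z(1,\dots,1)$. The subcomplex $\bigoplus_J\ext^k(p\Z^J)$ is acyclic for $k\le r$. So for $1\le k\le r$ the cohomology in exterior degree $k$ is
\[
\ext^k\Lambda_E^A\big/\ext^k(p\Z^E)\cong(\Z/p)^{\binom r{k-1}}.
\]
For $r<p$, Theorem~\ref{thm:A} identifies it with $\widetilde H^{r+1+k}(S^{\chi_0+\dots+\chi_r}/A;\Z)$.
\end{example}

\begin{remark}
If a character is repeated $n$ times, one may replace $C^{\otimes n}$ by the part $C_n$ of $\Z[a,u]\otimes\ext(c)$ spanned by words of length $n$, and dually. Indeed, the integrality condition uses only the sum $\iota$ of the corresponding operators. Grade both complexes by the number of letters other than $a$. The surjection $C^{\otimes n}\to C_n$ is a quasi-isomorphism and is bijective in degree zero. Both sides are free over $\Z[\iota]/\iota^2$ in positive degrees, so it is an $\iota$-linear homotopy equivalence. Thus $V=\sum n_\chi\chi$ has a model of rank $\prod(2|n_\chi|+1)$, whatever the orders of the characters.
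\end{remark}

\subsection{The range of degrees}

\begin{lemma}\label{lem:deletion}
Let $V'$ be obtained from $V$ by deleting the entry $i$, and put $B=\ker\chi_i$. There is an exact sequence of complexes of free abelian groups
\[
\begin{aligned}
&0\to a\otimes\K_A(V')\to\K_A(V)\to Q\to0&&\text{if }i\in E^+,\\
&0\to Q\to\K_A(V)\to a^*\otimes\K_A(V')\to0&&\text{if }i\in E^-.
\end{aligned}
\]
Here $Q$ is an extension of two copies of $\K_B(V')$. In one copy $s$ is unchanged. In the other, $s$ is lowered by one if $i\in E^+$ and raised by one if $i\in E^-$.
\end{lemma}
\begin{proof}
Let $Q$ consist of the summands whose index set contains $i$. Let $m$ be the order of $\chi_i$. For $i\notin J$, forgetting the $i$th coordinate gives an exact sequence
$0\to\Z\,me_i\to\Lambda^A_{J\cup i}\to\Lambda_J^B\to0$.
Hence there are exact sequences
\[
0\to me_i\wedge\ext^{k-1}\Lambda_J^B\to\ext^k\Lambda^A_{J\cup i}\to\ext^k\Lambda_J^B\to0.
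\]
They are compatible with the contractions and inclusions for the other entries. The degrees follow from Lemma~\ref{lem:exterior}.
\end{proof}

The next bound does not depend on $V$.

\begin{proposition}\label{prop:range}
Let $A$ be an abelian $p$-group of rank at most $r$.
\begin{enumerate}
\item $H^{w,s}(\K_A(V)/p)=0$ for $|s|>r$.
\item $H^{w,s}\K_A(V)$ is a finite $p$-group, except for one summand $\Z$ in bidegree $(0,0)$.
\item If $r\ge1$, then $H^{w,s}\K_A(V)=0$ unless $1-r\le s\le r$.
\end{enumerate}
\end{proposition}
\begin{proof}
The complex $\K_e(V)$ is homotopy equivalent to $\Z$ in bidegree $(0,0)$, because $C$ is. The index of $\K_A(V)$ in it is a power of $p$. This proves (ii), and also (i) when all the characters are trivial.

We prove (i) for all $A$ and $r$ by induction on $|E|$. The complex depends only on the image of $A$ in $(S^1)^E$. So we may assume that $A\ne e$ and that the $\chi_i$ generate its character group. Then some $\chi_i$ is not a $p$th power, and its kernel has rank at most $r-1$. Apply Lemma~\ref{lem:deletion} to this entry and reduce modulo $p$.

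If $s\ne0$ and $H^{w,s}\K_A(V)\ne0$, then this group has $p$-torsion. So $\K_A(V)/p$ has cohomology in both degrees $s-1$ and $s$. Hence (iii) follows from (i).
\end{proof}

The following refinement is needed only for $C_3\times C_3$.

\begin{lemma}\label{lem:extreme}
Let $A=C_p^r$, and suppose that $V$ has no trivial character. If $H^{w,r}(\K_A(V)/p)\ne0$, then $w\ge d(V)$. If $H^{w,-r}(\K_A(V)/p)\ne0$, then $w\le d(V)$.
\end{lemma}
\begin{proof}
Every $\ker\chi_i$ has rank $r-1$. The maps between $\K_A(V)$ and $\K_A(V')$ in Lemma~\ref{lem:deletion} preserve $w-d$. For $i\in E^+$ we have $H^{*,r}(Q/p)=0$, so the cohomology in degree $r$ for $V'$ maps onto that for $V$. We may therefore assume $E^+=\varnothing$, and then $w-d(V)=k\ge0$ on every summand. For $i\in E^-$ we have $H^{*,-r}(Q/p)=0$, so the cohomology in degree $-r$ for $V$ embeds in that for $V'$. We may therefore assume $E^-=\varnothing$, and then $w-d(V)=k-|J|\le0$.
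\end{proof}

\section{Translation to lattice language}\label{sec:translation}

In this section, we identify the lattice complex with the first page of a spectral sequence. We then use power maps to restrict the later differentials.

\subsection{The coordinate filtration}

Give $S^\chi$ the increasing filtration with $F_{-1}=*$, $F_0=S^0$ and $F_1=S^\chi$. This is a dualizable filtered spectrum for Day convolution. Its graded pieces are $S^0$ and $\Sigma S(\chi)_+$. Those of its dual are $S^0$ in filtration $0$ and $\Sigma^{-1}DS(\chi)_+$ in filtration $-1$. Taking smash products gives a finite filtration of $S^V$. The filtered spectrum $S^V$ is restricted from the torus $T=(S^1)^E$ along $(\chi_i)\colon A\to T$. Write $T^J=(S^1)^J$, regarded as a quotient of $T$.

\begin{theorem}[Translation]\label{thm:translation}
Let $A$ be any finite abelian group and $B\le A$. The spectral sequence of the filtered spectrum $S^V\wedge H$ converges to $h_B^*(V)$, and
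\[
(E^1,d^1)=(\K_B(V),\partial).
\]
A class of bidegree $(w,s)$ has total degree $n=2w+s$ and filtration $d(V)-w-s$. The differential $d^t$ has bidegree $(1-t,2t-1)$.

Restrictions, transfers, products and the moves \textup{(a)--(c)} are compatible with the spectral sequences. On $E^1$, restriction is inclusion, transfer is multiplication by the index, and the product is the tensor product. The three moves are the Koszul symmetry, the map $(u,c,a)\mapsto(-u,c,a)$ or its dual, and the evaluation $C^*\otimes C\to\Z$.
\end{theorem}
\begin{proof}
First take $B=e$. For $S^{\C}$, let $a$ be the class of $S^0$. Let $c$ be the ray from $\infty$ to $0$, and let $u$ be the fundamental class. Then $d^1c=a$, and the fundamental class of $S^1$ acts by $c\mapsto u$. So the first page is $C$, and $\iota$ is induced by the circle action. All these groups are free. The K\"unneth theorem and duality therefore identify $E^1(e)$ with $\K_e(V)$, with $H_1(T)$ acting through the $\iota_i$. The formulas for products and moves hold for $B=e$.

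For general $B$, the associated graded spectrum of $S^V$ is
\[
\bigvee_{J\subset E}\Sigma^{|J^+|-|J^-|}\,T^{J^+}_+\wedge D(T_+^{J^-}),
\]
with the summand $J$ in filtration $|J^+|-|J^-|$. The tangent bundle of $T^{J^+}$ is $T$-equivariantly trivial. By equivariant Atiyah duality, the summand $J$ is $T$-equivalent to $\Sigma^{2|J^+|-|J^-|}D(T^J_+)$. Its contribution to $E^1(B)$ is thus a shift of $H^*(T^J/B;\Z)$.

The orbit space $T^J/B$ is a torus with character lattice $\Lambda_J^B$. Restriction to $e$ is pullback along $T^J\to T^J/B$, which is the inclusion $\ext^*\Lambda_J^B\subset\ext^*\Z^J$. On $H^*(T^J)$, the group $H_1(T)$ acts by contraction. So, by Lemma~\ref{lem:exterior}, the map $E^1(B)\to E^1(e)$ is injective with image $\K_B(V)$.

This injection commutes with $d^1$, restrictions, products and moves, so it determines them. Elements of $A$ act trivially on $E^1(e)$, because $T$ is connected. The double coset formula then gives $\res_e^{B'}\tr_B^{B'}=[B':B]\res_e^B$, which determines the transfer.

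The summand $(J,k)$ has homotopy degree $2|J^+|-|J^-|-k$. With Lemma~\ref{lem:exterior}, this gives the stated total degree and filtration. Finally, $d^t$ raises $n$ by one and lowers the filtration by $t$.
\end{proof}

In a fixed total degree, the filtration is therefore the increasing filtration by weight.

\subsection{Power maps}

\begin{lemma}\label{lem:adams}
Let $A$ be an abelian $p$-group, and let $k>0$ be prime to $p$. There are automorphisms $\Psi_k$ of the $p$-localized spectral sequences and of their abutments which act by $k^{-w}$ in weight $w$ of every page. They commute with restrictions, transfers and the moves \textup{(a)--(c)}, and they preserve products.
\end{lemma}
\begin{proof}
The automorphism $\phi(g)=g^k$ of $A$ preserves every subgroup, and $\phi^*H\simeq H$ as commutative rings. So $\phi^*$ is a symmetric monoidal autoequivalence of filtered $H_{(p)}$-modules. Transport of structure gives isomorphisms $\pi_*^B(\phi^*X)\cong\pi^B_*(X)$. They are compatible with restrictions, transfers and products, and are the identity for $B=e$.

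The map $z\mapsto z^k$ is a filtered map $S^\chi\to S^{\chi^k}=\phi^*S^\chi$. On $C$ it fixes $a$ and $c$ and multiplies $u$ by $k$. Smash it with $H_{(p)}$ and divide by $k$. We obtain
\[
\psi_\chi\colon S^\chi\wedge H_{(p)}\longrightarrow\phi^*(S^\chi\wedge H_{(p)}),
\]
which acts on $E^1(e)$ by $k^{-w}$. Since $\K_B(\chi)=\K_B(\chi^k)$, it is an isomorphism on $E^1(B)$ for every $B$. Hence it is a filtered equivalence.

Use the inverse of the dual of $\psi_\chi$ for a negative entry, and let $\psi_V$ be the smash product over all entries. Define $\Psi_k$ as $\psi_V$ followed by transport of structure. It acts by $k^{-w}$ on $E^1(e)$, hence on the subgroup $E^1(B)$, hence on all pages. By construction, the maps $\psi_V$ are compatible with concatenation, reordering and evaluation. They are compatible with move (b) because $z\mapsto z^k$ commutes with complex conjugation.
\end{proof}

\begin{corollary}\label{cor:collapse}
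Let $A$ be an abelian $p$-group of rank $r\ge1$, and let $t\ge2$. Then $d^t=0$ for all $B\le A$, unless $t\equiv1\pmod{p-1}$ and $t\le r$. In particular, $E^2=E^\infty$ when $r<p$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:range}(ii), $d^t$ vanishes after inverting $p$. So it suffices to work $p$-locally. Lemma~\ref{lem:adams} gives $(k^{t-1}-1)d^t=0$. Taking $k$ to be a primitive root modulo $p$ gives the congruence. If $d^t\ne0$, then $2t-1\le2r-1$ by Proposition~\ref{prop:range}(iii).
\end{proof}

\section{Prime-power Green functor}\label{sec:green}

In this section, we solve the extension problems and prove Theorem~\ref{thm:A}. Let $A$ be an abelian $p$-group of rank $1\le r<p$. Fix a primitive root $k$ modulo $p$, with $k=1$ for $p=2$, and write $\Psi=\Psi_k$.

\subsection{Homotopy groups}

For $1-r\le s\le r$, let $h_B^{w,s}(V)$ consist of the classes $x\in h_B^{2w+s}(V)$ with $\Psi x=k^{-w}x$ after localization at $p$. Put $h_B^{w,s}(V)=0$ for the other values of $s$.

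\begin{theorem}\label{thm:groups}
We have $h^n_B(V)=\bigoplus_{2w+s=n}h_B^{w,s}(V)$. This decomposition splits the filtration, so that
\[
h_B^{w,s}(V)\cong H^{w,s}\K_B(V).
\]
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:collapse}, the graded pieces of $h^n_B(V)$ are the groups $H^{w,n-2w}\K_B(V)$. The condition $1-r\le n-2w\le r$ allows exactly $r$ consecutive weights. Since $r\le p-1$, the corresponding scalars $k^{-w}$ are distinct modulo $p$.

The operator $\prod_w(\Psi-k^{-w})$ kills $h_B^n(V)_{(p)}$, and its factors are pairwise comaximal in $\Z_{(p)}[\Psi]$. So $h_B^n(V)_{(p)}$ is the direct sum of the eigenspaces. Each step of the filtration is $\Psi$-stable, and is therefore the sum of the eigenspaces of the weights that it contains.

By Proposition~\ref{prop:range}(ii), the group $h_B^n(V)$ and its graded pieces embed in their localizations. The eigenspaces with $(w,s)\ne(0,0)$ are torsion, so they lie in $h^n_B(V)$. Hence the projections to all the eigenspaces preserve $h_B^n(V)$, and the splitting is integral.
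\end{proof}

\subsection{Restriction, transfer and Weyl action}

\begin{proposition}\label{prop:mackey}
Restrictions, transfers and the moves \textup{(a)--(c)} preserve the summands $h^{w,s}$. They are induced by the maps of lattice complexes in Theorem~\ref{thm:translation}. The Weyl actions are trivial.
\end{proposition}
\begin{proof}
These maps commute with $\Psi$, so they preserve its eigenspaces. On an eigenspace they agree with their effect on $E^\infty$. An element of $A$ acts trivially on $\underline\Z$. It acts on $S^V$ through the connected group $T$, which commutes with $B$. So it induces the identity on $h_B^*(V)$.
\end{proof}

\subsection{Products}

\begin{proposition}\label{prop:products}
Let $x\in h_B^{w,s}(V)$ and $y\in h_B^{w',s'}(V')$ be represented by cocycles $\tilde x$ and $\tilde y$. Suppose that $s+s'>r-2(p-1)$, or that $3r<2p$, or that $A=C_3\times C_3$. Then $xy$ lies in $h_B^{w+w',s+s'}(V+V')$ and is represented by $\tilde x\otimes\tilde y$.
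\end{proposition}
\begin{proof}
The filtration is multiplicative. So $xy$ has no component of weight greater than $w+w'$, and its component of weight $w+w'$ is $[\tilde x\otimes\tilde y]$. Also $\Psi(xy)=k^{-w-w'}xy$. Hence any other component has bidegree
\[
\bigl(w+w'-j(p-1),\ s+s'+2j(p-1)\bigr),\qquad j\ge1.
\]
These components vanish if $s+s'+2(p-1)>r$. Since $s,s'\ge1-r$, this inequality is automatic when $3r<2p$.

Let $A=C_3\times C_3$. Proper subgroups are cyclic, so we may take $B=A$. The only case left is $s=s'=-1$, with a possible component in bidegree $(w+w'-2,2)$. Move (d) is multiplication by a class with $s'=0$, which is already covered. So we may assume that the lists have no trivial characters.

If $x$ and $y$ are nonzero, then $\K_A(V)/p$ and $\K_A(V')/p$ have cohomology in bidegrees $(w,-2)$ and $(w',-2)$. Lemma~\ref{lem:extreme} gives $w+w'\le d(V+V')$. By the same lemma, a nonzero component in bidegree $(w+w'-2,2)$ requires $w+w'-2\ge d(V+V')$. So this component is zero.
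\end{proof}

Theorem~\ref{thm:groups} and Propositions~\ref{prop:mackey} and~\ref{prop:products} prove Theorem~\ref{thm:A}. The inequality in Proposition~\ref{prop:products} always holds for $s'=0$, so move (d) is $y\mapsto u\otimes y$ for every $r<p$.

\section{Assembly to finite groups}\label{sec:assembly}

In this section, we pass from $p$-groups to a finite group $G$. The first result is the usual stable element formula for cohomological Mackey functors; compare \cite{Angeltveit} and \cite[Sections~2 and~7]{Zhang}.

\begin{theorem}\label{thm:assembly}
Let $K\le G$ and $U\in RO(K)$. Restriction identifies $\pi_U^K(H)$ with the group of families $(x_P)$ that are compatible with restriction and with conjugation in $K$. Here $P$ runs over the subgroups of $K$ of prime-power order, including $e$, and $x_P\in\pi_U^P(H)$. Products, restrictions and conjugations are computed entrywise. For $K\le L$,
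\[
(\tr_K^Lx)_P=\sum_{g\in P\backslash L/K}\tr^P_{P\cap{}^gK}(c_gx_{P^g\cap K}),\qquad
(N_K^Lx)_P=\prod_{g\in P\backslash L/K}N^P_{P\cap{}^gK}(c_gx_{P^g\cap K}).
\]
In the transfer formula $U$ is restricted from $L$. In the norm formula the degrees are identified by the double coset decomposition of $\Ind_K^LU$.
\end{theorem}
\begin{proof}
Assume $K\ne e$. Choose Sylow subgroups $P_p\le K$ and integers $b_p$ with $\sum b_p[K:P_p]=1$. Send a compatible family to $\sum b_p\tr_{P_p}^Kx_{P_p}$. By Lemma~\ref{lem:units}(i), this is a left inverse of restriction. It is a right inverse because
\[
\res_P^K\tr_{P_p}^Kx_{P_p}=\sum_{g\in P\backslash K/P_p}[P:P\cap{}^gP_p]\,x_P=[K:P_p]\,x_P .
\]
The two formulas are the double coset formulas of a graded Tambara functor \cite{AB}.
\end{proof}

It remains to describe conjugation in lattice language.

\begin{proposition}\label{prop:conj}
Let $P\le K$ be an abelian $p$-group of rank less than $p$, with $p$ odd, and let $g\in K$. Write $U|_P$ and $U|_{{}^gP}$ in terms of signed lists $V$ and $V'$. Then $c_g$ is induced by the equality $\K_P(V)=\K_{{}^gP}({}^gV)$, followed by any sequence of moves and inverse moves from ${}^gV$ to $V'$, and by a sign. The sign is the one for which the composite agrees with the action of $g$ on the underlying homology of $S^U$.
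\end{proposition}
\begin{proof}
The map $c_g$ is transport of structure along $P\cong{}^gP$, followed by the isomorphism of representations given by $g$. Transport of structure preserves the filtration and commutes with $\Psi$. The second map is determined by its underlying degree, by Lemma~\ref{lem:units}(ii).
\end{proof}

\begin{remark}\label{rem:cyclic}
For cyclic $P$, conjugation does not depend on a choice of coordinates, so the description in \cite{Zhang} can be used as well. If $p$ is odd, every automorphism of $P$ is a power map, and it acts through $\Psi_k^{\pm1}$ after translation by a unit of underlying degree one. Only one weight occurs in $h^n_P$, so $\Psi_k=k^{-\lfloor n/2\rfloor}$. If $P$ lies in a cyclic Sylow $2$-subgroup, then $N_G(P)/C_G(P)$ has odd order and embeds in a $2$-group, so it is trivial. In that case only the sign remains.
\end{remark}

This proves Theorem~\ref{thm:B}(i).

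\section{Graded norms}\label{sec:norms}

In this section, $p$ is odd, $A=C_p\times C_p$, and $B<A$ has order $p$. We compute $N=N_B^A$ on every class. We write $H_K^U=\pi^K_{-U}(H)$.

\subsection{Induction of degrees}

Fix a faithful character $\chi$ of $B$, with extensions $\chi_1,\dots,\chi_p$ to $A$. Put
\[
W=\Ind_B^A\chi=\chi_1+\dots+\chi_p,\qquad \rho=\Ind_B^A1=1+\bar\rho .
\]
The summand $1$ is the diagonal line, oriented by $(1,\dots,1)$. We give $2\rho=\C[A/B]$ its complex orientation. The kernels $Q_k=\ker\chi_k$ are the $p$ complements of $B$. Both $W$ and $2\rho$ restrict to the complex regular representation of $Q_k$.

\begin{lemma}\label{lem:normgroups}
The group $H_A^{W-2\rho}$ embeds in $\Z$. For $j\ge1$, we have $H_A^{1+2j\rho-jW}=0$.
\end{lemma}
\begin{proof}
Build $S^{jW}$ from $S^0$ by adding one character at a time. The step from $S^X$ to $S^{X+\chi_k}$ attaches the two cells $(A/Q_k)_+\wedge S^{X+\epsilon}$, for $\epsilon=1,2$. Write $jW=X+\chi_k+Y$. Over $Q_k$ we then have $2j\rho\cong X+2+Y$.

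Take $j=1$ and consider $[S^{2\rho},S^W\wedge H]^A$. The bottom sphere contributes $\widetilde H^0(S^{2\rho}/A)=0$. A cell contributes $\widetilde H^{\epsilon-2}(S^Y/Q_k)$. This vanishes except for the last cell, where $\epsilon=2$ and $Y=0$, and there it is $\Z$.

Now consider $[S^{jW},S^{1+2j\rho}\wedge H]^A$. The bottom sphere contributes $\pi_{-1}^A(S^{2j\rho}\wedge H)$. A cell contributes $\pi^{Q_k}_{\epsilon-3}(S^Y\wedge H)$. All these groups vanish by connectivity.
\end{proof}

\subsection{Generators in the source}

Let $x\in H_K^X$ and $y\in H_K^Y$ satisfy $H/x\otimes_HH/y\simeq0$. The tensor product of the two arrows $x\colon S^{-X}\wedge H\to H$ and $y\colon S^{-Y}\wedge H\to H$ is then a cartesian square. Its Mayer--Vietoris sequence is
\[
H_K^{U-X}\oplus H_K^{U-Y}\xrightarrow{(x,-y)}H_K^U\xrightarrow{\ \delta_{x,y}\ }H_K^{U+1-X-Y}\longrightarrow H_K^{U+1-X}\oplus H_K^{U+1-Y}.
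\]

We recall the computation for $C_p$; see \cite{Lewis,Zeng,DH}. Every $RO(B)$-degree can be moved into $\Z+\Z\chi$ by a unit $v$ of underlying degree one. In those degrees every nonzero group is cyclic, and is generated by one of the classes
\[
a_\chi^iu_\chi^j\ \ (i,j\ge0),\qquad
\tau_j=\tr_e^B\bigl((\res_e^Bu_\chi)^{-j}\bigr)\ \ (j\ge1),\qquad
\theta_{i,j}\ \ (i,j\ge1).
\]
Here $\theta_{i,j}$ generates $H_B^{2j+1-(i+j)\chi}\cong\Z/p$. We take $\theta_{i,j}=\delta_{a_\chi^i,u_\chi^j}(1)$. This is a generator, since $H_B^{1-i\chi}=H_B^{2j+1-j\chi}=0$.

\subsection{The norm formulas}

\begin{theorem}[Norms for $C_p\times C_p$]\label{thm:norm}
The norm is multiplicative, and $N(m)=m^p$ for $m\in\Z$. On the generators it is as follows.
\begin{enumerate}
\item $N(a_\chi)=a_{\chi_1}\cdots a_{\chi_p}$.
\item Each of $N(v)$ and $\nu=N(u_\chi)$ is the unique class in its degree with underlying degree one.
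\item The restriction $\nu_k$ of $\nu$ to $Q_k$ is a unit, and
\[
N(\tau_j)=\sum_{k=1}^p\tr_{Q_k}^A(\nu_k^{-j})+(p^{p-2}-1)\tr_e^A\bigl((\res_e^A\nu)^{-j}\bigr).
\]
\item There is a unique class $\Theta_{i,j}\in H_A^{1+2j\rho-(i+j)W}$ with $\res_B^A\Theta_{i,j}=\theta_{pi,pj}$, and
\[
N(\theta_{i,j})=a_{\bar\rho}\,\Theta_{i,j}.
\]
\end{enumerate}
\end{theorem}

All these classes are specified by products, restrictions and transfers. So Theorem~\ref{thm:A} locates them in the lattice complexes.

\begin{proof}
The value $N(m)$ is detected by restriction to $e$. Part (i) follows by applying the norm to $S^0\to S^\chi$.

(ii) The norm of a class of underlying degree one has underlying degree one. The class $N(v)$ is a unit, so Lemma~\ref{lem:units}(ii) applies. The group $H_A^{W-2\rho}$ embeds in $\Z$ by Lemma~\ref{lem:normgroups}. It contains $\nu$, so restriction maps it onto $\Z$. Hence restriction is an isomorphism.

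(iii) The double coset formula gives $\nu_k=N_e^{Q_k}(\res_e^Bu_\chi)$, which is a unit. By Tambara distributivity \cite{AB}, the norm of a transfer from $e$ is a sum over the orbits of $\Map^B(A,B)$. This $A$-set has $p^p$ elements. None is fixed by $B$, and exactly $p$ are fixed by each $Q_k$. So it consists of one orbit $A/Q_k$ for each $k$, and $p^{p-2}-1$ free orbits. These orbits contribute the stated terms.

(iv) The cofiber of $a_W^i$ is built from cells induced from $e$ and the $Q_k$, where $\nu$ is a unit. So $H/a_W^i\otimes_HH/\nu^j\simeq0$, and we may define
\[
\Theta_{i,j}=\delta_{a_W^i,\nu^j}(1).
\]
The classes $a_W$ and $\nu$ restrict to $a_\chi^p$ and $u_\chi^p$ on $B$. Hence $\Theta_{i,j}$ restricts to $\theta_{pi,pj}$.

We have $H_A^{1-iW}=0$, because $S(iW)$ is connected. Together with Lemma~\ref{lem:normgroups}, this shows that $\Theta_{i,j}$ generates its group. It is killed by $p$, since $p=\nu^j\tr_{Q_1}^A(\nu_1^{-j})$. Thus restriction to $B$ is an isomorphism in this degree, which proves uniqueness.

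The remaining step is the loop argument of \cite{Balderrama} and \cite[Section~8]{Zhang}. The relative norm functor on $H$-modules is symmetric monoidal and preserves the zero object. It carries the suspension of the square for $(a_\chi^i,u_\chi^j)$ to the $\rho$-suspension of the square for $(a_W^i,\nu^j)$. Applying $\Map_H(H,-)$ gives a map of cartesian squares of pointed spaces. Such a map commutes with the boundary from $\pi_1$ of the terminal vertex to $\pi_0$ of the initial vertex.

The loop $1\in\pi_1\Map_H(H,\Sigma H)$ comes from the identity of $S^1=\Map_*^B(S^0,S^1)$. Its image comes from the diagonal $S^1\to(S^\rho)^A$, so it is $a_{\bar\rho}$. Therefore
\[
N(\theta_{i,j})=\delta_{a_W^i,\nu^j}(a_{\bar\rho})=a_{\bar\rho}\,\Theta_{i,j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Theorem~\ref{thm:assembly} and transitivity reduce every norm to norms of index $p$ between $p$-subgroups. If the larger subgroup is cyclic, use \cite[Theorem~1.1]{Zhang} and Remark~\ref{rem:cyclic}. Otherwise use Theorem~\ref{thm:norm}.
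\end{proof}

\section{Failure in large rank}\label{sec:failure}

In this section, we prove Theorem~\ref{thm:C}. We first find a nonzero higher differential for a family of tori. We move it to a union of coordinate subspaces, and then to a virtual representation sphere.

Let a finite abelian group $A$ map to a torus $T$, and let $Y$ be a finite pointed $T$-CW complex. The skeleta of $Y$ give a spectral sequence converging to $\widetilde H^*(Y/A;\F_p)$. We say that $Y$ \emph{collapses} for $A$ if $E_2=E_\infty$. By cellular approximation, this property depends only on the $T$-homotopy type of $Y$. It is unchanged by suspension.

\subsection{A family of tori}

Write $P^i$ for the reduced powers, with $P^i=Sq^{2i}$ for $p=2$. Let $\Gamma=C_p\times C_p$, and let $x,y\in H^2(\Gamma;\F_p)$ be the Chern classes of a basis of characters. Choose $\alpha\in\F_{p^2}\setminus\F_p$, and put
\[
\zeta=(x-\alpha y)(x-\alpha^py)\in\F_p[x,y],\qquad \zeta_1=P^1\zeta .
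\]
At $(x,y)=(\alpha,1)$, the polynomial $\zeta$ vanishes and $\zeta_1$ equals $-(\alpha^p-\alpha)^2\ne0$. The ring $H^*(\Gamma;\F_p)$ is free over $\F_p[x,y]$ on a basis containing $1$. Hence $\zeta_1^2\notin\zeta H^*(\Gamma;\F_p)$.

Form a triangle $\Omega^4\F_p\xrightarrow{\zeta}\F_p\xrightarrow{\xi_0}R$ in the stable category of finite $\F_p\Gamma$-modules. The long exact sequence in Tate cohomology shows that $\xi_0\in H^0(\Gamma;R)$ satisfies
\[
\zeta\xi_0=0,\qquad\zeta_1^2\xi_0\ne0 .
\]

Let $M$ be a product of two lens spaces $S^{2q+1}/C_p$, with $2q\ge4p+6$, and triangulate it smoothly. Then $R$ defines a local system on $M$, and $H^n(M;R)=H^n(\Gamma;R)$ for $n\le2q$. Write $R_\sigma$ for the sections of $R$ over a simplex $\sigma$.

Let $A_0$ be the elementary abelian group whose character group is the group of simplicial chains $C_0(M;R)$. Orient each edge $\varepsilon$ and choose a basis of $R_\varepsilon$. Let $E$ be the resulting basis of $C_1(M;R)$, and let $\chi_i$ be the boundary of $i\in E$. This defines $A_0\to T=(S^1)^E$. Let $J(\sigma)\subset E$ consist of the basis elements belonging to the edges of $\sigma$. Let $X$ be the $T$-CW complex with cells $\sigma\times T^{J(\sigma)}$, attached by the projections to the tori of the faces.

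\begin{lemma}\label{lem:tori}
The complex $X_+$ does not collapse for $A_0$.
\end{lemma}
\begin{proof}
Since a simplex is contractible, the sequences
\[
0\to\Lambda^{A_0}_{J(\sigma)}\to\Z^{J(\sigma)}\to\bigoplus_{v\in\sigma}R_v\to R_\sigma\to0
\]
are exact. They are the stalks of an exact sequence of sheaves on $M$. Call its first term $\Lambda$. The two middle terms are sums of constant sheaves on open stars, extended by zero. An open star is homeomorphic to $\R^{\dim M}$, so these two sheaves have no cohomology below $\dim M$.

The connecting maps therefore give $H^*(M;\Z)$-linear isomorphisms $H^n(M;R)\cong H^{n+2}(M;\Lambda)$ for $0\le n\le2q$. These groups are killed by $p$, so they embed in $H^{n+2}(M;\Lambda/p)$. The classes $x$ and $y$ lift to integral classes. Hence $\xi_0$ gives a class $\xi\in H^2(M;\Lambda/p)$ with $\zeta\xi=0$ and $\zeta_1^2\xi\ne0$.

The skeletal spectral sequence is the Leray spectral sequence of $X/A_0\to M$, with
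\[
E_2^{i,k}=H^i(M;\ext^k\Lambda/p).
\]
The identity elements of the tori give a section, which splits off the row $k=0$. Suppose that $X_+$ collapses. Then the edge map
\[
H^i(M;\Lambda/p)\longrightarrow H^{i+1}(X/A_0,M;\F_p)
\]
is injective. It is linear over the even cohomology of $M$. So the image $\eta$ of $\xi$ satisfies $\zeta\eta=0$ and $\zeta_1^2\eta\ne0$.

The class $\eta$ has degree three, so $P^2\eta=0$. For $p=2$, the odd squares vanish on $\zeta$. Applying $P^1$ and $P^2$ to $\zeta\eta=0$ thus gives
\[
\zeta_1\eta+\zeta P^1\eta=0,\qquad (P^2\zeta)\eta+\zeta_1P^1\eta=0 .
\]
Hence $\zeta_1^2\eta=-\zeta\zeta_1P^1\eta=(P^2\zeta)\zeta\eta=0$, a contradiction.
\end{proof}

\subsection{Coordinate subspaces}

For a simplicial complex $\Delta$ on a finite set $F$, put $Z_\Delta=\{z\in\C^F:\supp z\in\Delta\}$. The space $Z_\Delta^+$ is an $(S^1)^F$-CW subcomplex of $S^{\C^F}$. Its skeletal filtration is the coordinate filtration of Section~\ref{sec:translation}. Write $\mu_m\subset S^1$ for the $m$th roots of unity.

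\begin{lemma}\label{lem:subspaces}
There are $F$, $\Delta$ and a group $\mu_p^F\le A\le\mu_{p^2}^F$ such that $Z_\Delta^+$ does not collapse for $A$.
\end{lemma}
\begin{proof}
For a point $b$ in the interior of a simplex $\sigma$ of $M$, put $J(b)=J(\sigma)$. Let
\[
X'=\{(b,z)\in M\times(D^2)^E:|z_i|=1\text{ for all }i\in J(b)\},
\]
where $D^2\subset\C$ is the unit disc. This space is obtained by attaching the pieces $\sigma\times T^{J(\sigma)}\times(D^2)^{E\setminus J(\sigma)}$ over the simplices of $M$. Forgetting the discs gives a map $X'\to X$. It is a $T$-homotopy equivalence, by induction over the simplices.

Let $M_0$ be the vertex set of $M$. Let $\bar Z$ be the set of points
\[
(z,t,b)\in\C^E\times\R_{\ge0}^E\times\R_{\ge0}^{M_0}
\]
such that $\supp b$ is empty or a simplex of $M$, and $t_i=0$ for all $i\in J(\supp b)$. Let $Z_0\subset\bar Z$ be the subset where $b=0$ or $(z_i,t_i)=0$ for some $i$. Both sets are closed under setting coordinates equal to zero, and membership in each depends only on the support.

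The punctured half-space $(\C\times\R_{\ge0})\setminus0$ is $D^2\times\R$, and the locus $t_i=0$ corresponds to the boundary circle. Hence $\bar Z\setminus Z_0\cong X'\times\R^{|E|+1}$. Add one more real coordinate, and put
\[
Z=\bar Z\times\{0\}\ \cup\ Z_0\times\R_{\ge0}.
\]
Then $Z^+$ is the mapping cone of $Z_0^+\subset\bar Z^+$. So $Z^+\simeq\Sigma^{|E|+1}X_+$, and $Z^+$ does not collapse for $A_0$.

Let $E'$ be the set of real coordinates and put $F=E\sqcup E'$. The supports of the points of $Z$ form a simplicial complex $\Delta$ on $F$. Let $A_0$ act trivially on $\C^{E'}$. Taking absolute values of the coordinates in $E'$ retracts $Z_\Delta^+$ onto $Z^+$. This retraction is $A_0$-equivariant and preserves supports. So the spectral sequence of $Z^+$ is a retract of that of $Z_\Delta^+$, and $Z_\Delta^+$ does not collapse for $A_0$.

Finally, let $A\le(S^1)^F$ consist of the elements whose $p$th power lies in the image of $A_0$. Raising every coordinate to the $p$th power gives a support-preserving homeomorphism $Z_\Delta/A\cong Z_\Delta/A_0$.
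\end{proof}

\subsection{Virtual representation spheres}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Take $F$, $\Delta$ and $A$ from Lemma~\ref{lem:subspaces}. From now on, $\chi_j$ for $j\in F$ denote the coordinate characters of $A$. For $I\subset F$, put $\chi_I=\prod_{j\in I}\chi_j$. Let $W$ be the positive list that contains $|F|$ copies of $\chi_I$ for each $I\notin\Delta$. Put
\[
V=W-\sum_{j\in F}\chi_j,\qquad \underline Q=\underline\pi_0(S^W\wedge H/p).
\]
Place $H\underline Q$ in filtration zero. Restriction to $Z_\Delta^+$ and truncation give maps of filtered spectra
\[
S^V\wedge H/p\xrightarrow{\ f\ }D(Z_\Delta^+)\wedge S^W\wedge H/p\xrightarrow{\ g\ }D(Z_\Delta^+)\wedge H\underline Q .
\]
We show that $gf$ is onto on $E^2$.

\emph{The map $g$.} Let $B$ be the isotropy group of a point with support $J\in\Delta$. It contains $\mu_p^{F\setminus J}$. No $I\notin\Delta$ is contained in $J$, so $W^B=0$. The map $\underline\F_p\to\underline Q$ is onto, and its kernel at $B$ is generated by transfers from the isotropy groups of the $B$-space $S(W)$. These are proper subgroups of $B$, so the map is an isomorphism at $B$.

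It follows that $D(Z_\Delta^+)\wedge H/p\to D(Z_\Delta^+)\wedge H\underline Q$ is an isomorphism on $E^1$. This map factors through $g$, so $g$ is onto on $E^2$. Moreover, the spectral sequence of the target of $g$ is that of Lemma~\ref{lem:subspaces}. It lies in homotopy degrees at most $0$.

\emph{The map $f$.} On $E^1$, it is the projection of $\K_A(V)/p$ onto the summands with $J^-\in\Delta$. Filter its kernel by $|J^-|$. The subquotients are sums of the complexes
\[
\K(I)=\bigoplus_{J^+}\ext^*\Lambda^A_{J^+\cup I}/p,\qquad I\notin\Delta,
\]
whose differentials consist of the contractions for the positive entries.

Let $i$ be a positive entry with character $\chi_I$. If $I\subset J$ and $i\notin J$, then the $i$th coordinate $\Lambda^A_{J\cup i}\to\Z$ is onto. So the $i$th contraction $\ext^*\Lambda^A_{J\cup i}\to\ext^*\Lambda^A_J$ is onto, with kernel $\ext^*\Lambda_J^A$. Thus $\K(I)$ is quasi-isomorphic to $u\otimes\K'(I)$, where $\K'(I)$ is formed without the entry $i$. The factor $u$ raises the homotopy degree by two.

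Every complex of this form lies in homotopy degrees at least $-2|F|$. After removing all $|F|$ copies of $\chi_I$, we see that the homology of $\K(I)$ lies in homotopy degrees at least $0$. The same then holds for the kernel of $f$. So $f$ is onto on $E^2$ in homotopy degrees at most $0$.

\emph{Conclusion.} If the spectral sequence of $S^V\wedge H/p$ had $E^2=E^\infty$, then every class in $E^2$ of the target of $gf$ would be a permanent cycle. This contradicts Lemma~\ref{lem:subspaces}. Therefore
\[
\dim_{\F_p}\pi_*^A(S^V\wedge H/p)<\dim_{\F_p}H^{*,*}(\K_A(V)/p).
\]
If the groups in Theorem~\ref{thm:A}(i) were isomorphic for all $n$, the universal coefficient sequences would make these two dimensions equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Let $A=C_2\times C_2$ and $V=\chi_1+\chi_2$, where the $\chi_i$ are the two projections. Borel completion and the Thom isomorphism give multiplicative maps $h_A^n(-)\to H^n(A;\Z)$. For a single factor $C_2$ with its nontrivial character $\chi$, the map $h^2_{C_2}(\chi)\to H^2(C_2;\Z)$ is an isomorphism. By the K\"unneth theorem, both $h_A^3(V)$ and $H^3(A;\Z)$ are $\operatorname{Tor}(\Z/2,\Z/2)$, and the map between them is an isomorphism.

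The generator of $H^3(A;\Z)$ has nonzero reduction in the polynomial ring $H^*(A;\F_2)$. So the generator of $h_A^3(V)$ has nonzero square. On the other hand, $\K_A(V)$ lies in degrees $-2\le s\le0$, so its classes of total degree three have $s=-1$. Their squares have $s=-2$ and vanish by Proposition~\ref{prop:range}(iii).
\end{proof}

\begin{thebibliography}{AMGR}

\bibitem[Ang]{Angeltveit} V. Angeltveit, \emph{Recovering a cohomological Mackey functor from its restriction to Sylow subgroups}, arXiv:2201.01444.

\bibitem[AB]{AB} V. Angeltveit and A. M. Bohmann, \emph{Graded Tambara functors}, J. Pure Appl. Algebra \textbf{222} (2018), 4126--4150.

\bibitem[AMGR]{AMGR} D. Ayala, A. Mazel-Gee and N. Rozenblyum, \emph{Derived Mackey functors and $C_{p^n}$-equivariant cohomology}, arXiv:2105.02456.

\bibitem[Bal]{Balderrama} W. Balderrama, \emph{Total power operations in spectral sequences}, Trans. Amer. Math. Soc. \textbf{377} (2024), 4779--4823.

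\bibitem[BD]{BD} S. Basu and P. Dey, \emph{Equivariant cohomology for cyclic groups}, Int. Math. Res. Not. (2025), rnaf150.

\bibitem[BFMH]{BFMH} F. Bihan, M. Franz, C. McCrory and J. van Hamel, \emph{Is every toric variety an M-variety?}, arXiv:math/0510228.

\bibitem[Car]{Carlsson} G. Carlsson, \emph{A counterexample to a conjecture of Steenrod}, Invent. Math. \textbf{64} (1981), 171--174.

\bibitem[DV]{DV} B. Deng and M. Voineagu, \emph{$RO(C_2\times C_2)$-graded cohomology ring of a point and applications}, arXiv:2502.00956.

\bibitem[DH]{DH} D. Dugger and C. Hazel, \emph{The Bredon equivariant cohomology of a point for cyclic groups}, arXiv:2602.18680.

\bibitem[GK]{GK} S. Ghosh and A. Kumar, \emph{$RO(C_p\times C_p)$-graded cohomology of universal spaces and the coefficient ring}, arXiv:2603.10626.

\bibitem[GM]{GM} J. O. G\'omez and S. K. Miller, \emph{Integral permutation twisted cohomology: one auspicious twist is all you need}, arXiv:2610.40602.

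\bibitem[HS]{HS} M. Hausmann and S. Schwede, \emph{Representation-graded Bredon homology of elementary abelian $2$-groups}, arXiv:2403.05355.

\bibitem[HK]{HK} J. Holler and I. Kriz, \emph{On $RO(G)$-graded equivariant ``ordinary'' cohomology where $G$ is a power of $\Z/2$}, Algebr. Geom. Topol. \textbf{17} (2017), 741--763.

\bibitem[HuS]{HuS} M. J. Hughes and E. Swartz, \emph{Quotients of spheres by linear actions of tori}, arXiv:1205.6387.

\bibitem[Lew]{Lewis} L. G. Lewis, Jr., \emph{The $RO(G)$-graded equivariant ordinary cohomology of complex projective spaces with linear $\Z/p$ actions}, Lecture Notes in Math. \textbf{1361}, Springer, 1988, 53--122.

\bibitem[Tot]{Totaro} B. Totaro, \emph{Cohomology of semidirect product groups}, J. Algebra \textbf{182} (1996).

\bibitem[Web]{Weber} A. Weber, \emph{On torsion in homology of singular toric varieties}, arXiv:math/0509418.

\bibitem[Zen]{Zeng} M. Zeng, \emph{Equivariant Eilenberg--Mac Lane spectra in cyclic $p$-groups}, arXiv:1710.01769.

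\bibitem[Zha]{Zhang} D. Zhang, \emph{Complete $RO$-graded Tambara functor of $H\underline{\mathbb Z}$ for cyclic groups}, arXiv:2610.37885.

\end{thebibliography}
\end{document}
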